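\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ptr}{\operatorname{ptr}}
\newcommand{\pr}{\operatorname{pr}}
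\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\FPdim}{\operatorname{FPdim}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Brauer Theory and the Verlinde Formula]{Brauer Theory and the Verlinde Formula for Modular Categories in Positive Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the block diagonalization problem for the fusion rules of a modular tensor category, not necessarily semisimple, over an algebraically closed field of characteristic $p$. An explicit invertible $S$-matrix, indexed by all simple objects, brings the fusion matrices into block diagonal form. The pieces are indexed by sections, which are unions of blocks of the category. We define a $p$-th power map on blocks and show that each section contains exactly one periodic block. Using $p$-complexes of twisted traces, we prove that every section is a single block if the Frobenius--Perron dimension is prime to $p$. The first result specializes to Verlinde's theorem for semisimple categories, and to Brauer's formula $k(B)=\sum l(b)$ for the Drinfeld double of a finite group.
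\end{abstract}

\subjclass[2020]{18M20, 16T05, 20C20}
\keywords{Modular tensor category, Verlinde formula, blocks, modified trace, $p$-complex}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

In a semisimple modular category, the fusion rules are diagonalized by the matrix of Hopf link invariants \cite{Ve,Tu}. In particular, the eigenvalues of tensoring with an object $X$ are indexed by the simple objects. The eigenvalue attached to a simple object $\beta$ is the scalar obtained by encircling $\beta$ with a loop labeled by $X$.

Without semisimplicity, the matrix of Hopf link invariants is degenerate, and the fusion matrices need not be diagonalizable. Fuchs--Hwang--Semikhatov--Tipunin \cite{FHST} found that the fusion rules of the logarithmic $(1,n)$ models can still be brought into block diagonal form, with pieces corresponding to linkage classes of simple modules. The problem of finding such a statement for finite tensor categories is discussed in \cite{Fu}. Creutzig--Gannon \cite{CG} proposed to base it on open Hopf links.

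Two kinds of general results are available. The first recovers the fusion rules from Lyubashenko's modular group action \cite{Ly} on the center of the category, or on its derived version \cite{GR1,SW}. This space is usually larger than the Grothendieck algebra. The second diagonalizes the action of the Grothendieck ring on the ideal spanned by the projective classes. This is due to Cohen--Westreich \cite{CW} for Hopf algebras and to Gainutdinov--Runkel \cite{GR2} in general, see also \cite{CKWZ}. Neither kind of result expresses the multiplicities of the eigenvalues of a fusion matrix in terms of the blocks of the category.

Less is known in characteristic $p$. There, the diagonalization theorem \cite[Theorem 1.5(1)]{GR2} assumes that some projective object has non-nilpotent class in the Grothendieck algebra. This assumption already fails for the Drinfeld double of a non-trivial $p$-group. The same example shows that the pattern of \cite{FHST} cannot persist as it stands, because the Grothendieck algebra is local while the category has several blocks.

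This paper gives a solution which holds for every modular category in characteristic $p$. Its shape is familiar from Brauer's theory \cite{Br,Na}. For a block $B$ of a finite group, the second main theorem implies
\begin{equation}\label{brauer}
k(B)=\sum_{(u,b)}l(b).
\end{equation}
Here $u$ runs over the conjugacy classes of $p$-elements, $b$ runs over the blocks of the centralizer of $u$ which correspond to $B$, and $k$ and $l$ count ordinary and modular irreducible characters. We show that \eqref{brauer} and Verlinde's theorem are instances of one statement.

\subsection{Summary}

Section \ref{traces} concerns an arbitrary finite tensor category. We equip the space of traces on its projective objects with a convolution product. The resulting algebra is the direct sum of the Grothendieck algebra $K$ and an ideal $I$, and K\"ulshammer's map is a ring endomorphism which is nilpotent on $I$. In Section \ref{modular}, we identify the convolution algebra of a modular category with its center. This is a version of the isomorphism of Drinfeld \cite{Dr} and Shimizu \cite{Sh1,Sh2}, which we derive in the form we need.

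The main results are proved in Sections \ref{sections} and \ref{lagrange}. Two blocks lie in the same \emph{section} if open Hopf links take the same values on their simple objects. Theorem \ref{regularthm} provides a $p$-th power map on blocks, for which each section contains exactly one periodic block. Theorem \ref{verlinde} states that the matrix
\[
S_{\alpha\beta}=\theta_\alpha^{-1}\theta_\beta^{-1}\,t(\theta_{P_\alpha\otimes\beta^*})
\]
is invertible, where $\theta$ is the twist, $t$ is the modified trace, and $P_\alpha$ is the projective cover of the simple object $\alpha$. Moreover, $S$ maps each local factor of $K$ onto the span of the simple objects in the corresponding section. Hence the eigenvalues of a fusion matrix over the ground field, with their multiplicities, are exactly the values of the open Hopf link on the simple objects.

Theorem \ref{lagrangethm} is an analogue of Lagrange's theorem, valid for all finite tensor categories. It shows that $I$ can contain a non-zero idempotent only if $p$ divides a power of the Frobenius--Perron dimension. For a modular category of dimension prime to $p$, sections and blocks therefore coincide, and the pattern of \cite{FHST} holds (Corollary \ref{coprime}).

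Section \ref{doubles} derives \eqref{brauer} from Theorem \ref{verlinde} and examines the hypothesis on the dimension.

The questions in \cite{FHST,Fu,CG} were posed over $\mathbb{C}$, and they also ask for a comparison with the modular transformations of characters of vertex operator algebras. We do not address that comparison. What we settle is the categorical problem in positive characteristic, for which we know of no previously conjectured answer.

\section{Traces on finite tensor categories}\label{traces}

This section sets up the algebra of traces used in the rest of the paper. No braiding is needed here.

\subsection{Exact functors of several variables}

Let $\Bbbk$ be an algebraically closed field of characteristic $p>0$. Let $\C$ be a finite tensor category over $\Bbbk$ in the sense of \cite{EGNO}, assumed to be strict. We write $\Irr$ for its set of simple objects up to isomorphism, $P_\alpha$ for the projective cover of $\alpha\in\Irr$, and $\cP$ for the full subcategory of projective objects. The latter is closed under tensoring with arbitrary objects. We denote by $Y^*$ the dual of $Y$ for which
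\[
\Hom(P\otimes Y^*,X)\cong\Hom(P,X\otimes Y),
\]
and by $E^\vee$ the dual of a vector space $E$.

Let $\E_n$ be the category of functors from $\C^n$ to finite-dimensional vector spaces which are $\Bbbk$-linear and exact in each variable. The assignment $P\mapsto\Hom(P,-)$ is an equivalence $\cP^{\mathrm{op}}\simeq\E_1$. For $\Phi_1,\dots,\Phi_n\in\E_1$, the {\bf external product} $\Phi_1\boxtimes\dots\boxtimes\Phi_n$ sends $(X_1,\dots,X_n)$ to $\Phi_1(X_1)\otimes\dots\otimes\Phi_n(X_n)$.

\begin{lemma}\label{external}
Every $\Theta\in\E_n$ is a finite direct sum of external products
\[
\Hom(P_{\alpha_1},-)\boxtimes\dots\boxtimes\Hom(P_{\alpha_n},-),
\]
and this summand has multiplicity $\dim\Theta(\alpha_1,\dots,\alpha_n)$. The space of morphisms between two external products is the tensor product of the spaces of morphisms between their factors.
\end{lemma}

\begin{proof}
Identify the abelian category $\C$ with the category of modules over a finite-dimensional algebra $R$. By right exactness,
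\[
\Theta(X_1,\dots,X_n)\cong N\otimes_{R^{\otimes n}}(X_1\otimes_\Bbbk\dots\otimes_\Bbbk X_n)
\]
for a right $R^{\otimes n}$-module $N$, and natural transformations correspond to module homomorphisms. Applying $\Theta$ to projective resolutions of $\alpha_1,\dots,\alpha_n$, exactness in each variable gives $\mathrm{Tor}_1(N,\alpha_1\otimes_\Bbbk\dots\otimes_\Bbbk\alpha_n)=0$. As $\Bbbk$ is algebraically closed, this covers all simple $R^{\otimes n}$-modules, so $N$ is projective. The indecomposable projective $R^{\otimes n}$-modules are the tensor products of indecomposable projective $R$-modules, and all claims follow.
\end{proof}

Let $P$ be projective. Applying Lemma \ref{external} to $(X,Y)\mapsto\Hom(P\otimes Y^*,X)$ and using the Yoneda lemma, we obtain an isomorphism
\begin{equation}\label{decomp}
P\otimes Y^*\cong\bigoplus_i P_i\otimes\Psi_i(Y)^\vee,\qquad P_i\in\cP,\quad \Psi_i\in\E_1,
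\end{equation}
natural in $Y$. We call any such isomorphism a {\bf decomposition}, without requiring the summands to be indecomposable. The matrix entries of a natural transformation between functors of this form are sums of terms $f\otimes\eta^\vee$, where $f$ is a morphism in $\cP$ and $\eta$ is a morphism in $\E_1$. Since $\Psi_i(Y)^\vee$ is an exact covariant functor of $X=Y^*$, we can also write \eqref{decomp} as
\begin{equation}\label{decomp2}
P\otimes X\cong\bigoplus_i P_i\otimes\Hom(Q_i,X),\qquad P_i,Q_i\in\cP.
\end{equation}

\subsection{The convolution algebra}

A {\bf trace} on a $\Bbbk$-linear category is a family of linear forms $\sigma_P\colon\End(P)\to\Bbbk$ with $\sigma_P(gf)=\sigma_Q(fg)$ for all $f\colon P\to Q$ and $g\colon Q\to P$. Its value on an endomorphism of a direct sum is the sum of its values on the diagonal entries. We write $\Tr$ for the space of traces on $\cP$, and identify it with the space of traces on $\E_1$.

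By Lemma \ref{external}, any $\sigma_1,\dots,\sigma_n\in\Tr$ determine a unique trace $\sigma_1\boxtimes\dots\boxtimes\sigma_n$ on $\E_n$ which takes the value $\prod_i\sigma_i(\eta_i)$ on an endomorphism $\eta_1\otimes\dots\otimes\eta_n$ of an external product.

\begin{definition}
An endomorphism $\eta$ of $\Phi\in\E_1$ induces an endomorphism $\eta_{-\otimes-}$ of $\Phi(-\otimes-)\in\E_2$. The {\bf convolution} of $\sigma,\psi\in\Tr$ is the trace
\[
(\sigma*\psi)(\eta)=(\sigma\boxtimes\psi)(\eta_{-\otimes-}).
\]
\end{definition}

A natural endomorphism $\xi$ of $Y\mapsto P\otimes Y^*$ acts on $\Hom(P\otimes Y^*,X)$ by precomposition, and we write $(\sigma\boxtimes\psi)(\xi)$ for the trace of this action. In terms of a decomposition,
\begin{equation}\label{explicit}
(\sigma\boxtimes\psi)(\xi)=\sum\sigma(f)\psi(\eta),
\end{equation}
where the sum is over the terms $f\otimes\eta^\vee$ of the diagonal entries of $\xi$. In this notation, $(\sigma*\psi)_P(x)=(\sigma\boxtimes\psi)(x\otimes\id)$.

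Each object $Y$ has a {\bf character} $\ch_Y\in\Tr$, given by $\ch_Y(\eta)=\tr(\eta_Y)$. We denote by $K$ the span of the characters, and set
\[
I=\{\psi\in\Tr\mid\psi(\id_P)=0\text{ for all }P\in\cP\}.
\]

\begin{lemma}\label{split}
The convolution makes $\Tr$ an associative algebra with unit $\ch_\one$. Moreover:
\begin{enumerate}[(i)]
\item The map $[Y]\mapsto\ch_Y$ identifies the Grothendieck algebra of $\C$ over $\Bbbk$ with $K$.
\item The subspace $I$ is a two-sided ideal, and $\Tr=K\oplus I$. The projection onto $K$ is the algebra homomorphism
\[
\pr(\psi)=\sum_{\alpha\in\Irr}\psi(\id_{P_\alpha})\,\ch_\alpha.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For an endomorphism $\xi$ in $\E_2$, we have
\begin{equation}\label{assoc}
\begin{split}
((\sigma*\psi)\boxtimes\varphi)(\xi)&=(\sigma\boxtimes\psi\boxtimes\varphi)(\xi_{-\otimes-,\,-}),\\
(\sigma\boxtimes(\psi*\varphi))(\xi)&=(\sigma\boxtimes\psi\boxtimes\varphi)(\xi_{-,\,-\otimes-}).
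\end{split}
\end{equation}
Indeed, in each line both sides are traces on $\E_2$, and they agree on external products. This gives associativity. In the same way, $(\sigma\boxtimes\ch_Y)(\xi)=\sigma(\xi_{-,Y})$ and $(\ch_Y\boxtimes\sigma)(\xi)=\sigma(\xi_{Y,-})$. Hence $\ch_\one$ is a unit and $\ch_X*\ch_Y=\ch_{X\otimes Y}$.

Characters are additive on short exact sequences because the functors in $\E_1$ are exact. As $\ch_\beta(\id_{P_\alpha})=\delta_{\alpha\beta}$ for $\alpha,\beta\in\Irr$, we obtain (i), the direct sum decomposition, and the formula for $\pr$. Finally, if $\Phi(-\otimes-)\cong\bigoplus_i\Phi_i\boxtimes\Psi_i$, then
\[
(\sigma*\psi)(\id_\Phi)=\sum_i\sigma(\id_{\Phi_i})\psi(\id_{\Psi_i}).
\]
This vanishes as soon as one of $\sigma,\psi$ lies in $I$.
\end{proof}

\subsection{The K\"ulshammer map}

In any $\Bbbk$-algebra, $(x+y)^p\equiv x^p+y^p$ modulo the span of the commutators. For a trace $\psi$ on any $\Bbbk$-linear category, the formula
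\[
(\zeta\psi)(x)=\psi(x^p)^{1/p}
\]
therefore defines another trace. For symmetric algebras, this is the map studied by K\"ulshammer \cite{Ku}.

\begin{lemma}\label{zeta}
The map $\zeta$ is a ring endomorphism of $\Tr$ with $\zeta(c\psi)=c^{1/p}\zeta(\psi)$ for $c\in\Bbbk$. It fixes every character and preserves $I$. For large $n$, the map $\zeta^n$ has image $K$ and kernel $I$.
\end{lemma}

\begin{proof}
Additivity, semilinearity and stability of $I$ are clear. The traces $\zeta(\sigma\boxtimes\psi)$ and $\zeta\sigma\boxtimes\zeta\psi$ agree on endomorphisms of the form $\eta_1\otimes\eta_2$, so they are equal. Hence $\zeta$ is multiplicative. It fixes characters since $\tr(x^p)=\tr(x)^p$ for every matrix $x$, so it is bijective on $K$.

Every $x\in\End(P_\alpha)$ is a scalar plus a nilpotent element, so $x^{p^n}$ is a scalar once $p^n\geq\dim\End(P_\alpha)$. Thus $\zeta^n$ kills $I$ for large $n$.
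\end{proof}

\section{Modular categories}\label{modular}

We now relate traces to the center of a modular category. The main tool is a partial trace attached to an arbitrary element of $\Tr$.

\subsection{Recollections}

A {\bf modular category} is a finite ribbon tensor category $\B$ whose M\"uger center is trivial. We do not assume semisimplicity. We suppress the pivotal structure and use the notation of Section \ref{traces} with $\C=\B$. Write $c$ for the braiding, $M_{X,Y}=c_{Y,X}c_{X,Y}$ for the monodromy, and $\theta$ for the twist, so that
\begin{equation}\label{ribbon}
\theta_{X\otimes Y}=(\theta_X\otimes\theta_Y)M_{X,Y},\qquad\theta_{Y^*}=(\theta_Y)^*.
\end{equation}

The {\bf center} $Z$ of $\B$ is the algebra of natural endomorphisms of the identity functor. Restriction identifies it with the corresponding algebra for $\cP$. It acts on $\Tr$ by $(z\psi)_P(x)=\psi_P(z_Px)$. For simple $\beta$, we regard $z_\beta$ as a scalar, and then $z\,\ch_\beta=z_\beta\ch_\beta$. The {\bf open Hopf link} of an object $W$ is the element $h_W\in Z$ given by the right partial trace
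\[
(h_W)_X=\ptr^r_{W^*}(M_{X,W^*}).
\]

We use two known facts, both valid in every characteristic.

First, $\B$ is unimodular \cite{ENO}, and hence carries a non-degenerate {\bf modified trace} \cite{GKP,DGGPR}. This is an element $t\in\Tr$ such that
\[
t_{P\otimes W}(f)=t_P(\ptr^r_Wf),\qquad t_{W\otimes P}(g)=t_P(\ptr^l_Wg)
\]
for all $P\in\cP$ and $W\in\B$, and such that $(f,g)\mapsto t_P(gf)$ is a perfect pairing of $\Hom(P,Q)$ with $\Hom(Q,P)$ for all $P,Q\in\cP$. We fix such a $t$. Non-degeneracy implies that $z\mapsto zt$ is a bijection $Z\to\Tr$.

For the second fact, write $\Nat(V,W)$ for the space of natural transformations $V\otimes-\to W\otimes-$. The end $A=\int_UU\otimes U^*$ comes with an element $a\in\Nat(A,\one)$ such that
\begin{equation}\label{end}
\Hom(V,W\otimes A)\longrightarrow\Nat(V,W),\qquad f\longmapsto(\id_W\otimes a)(f\otimes\id)
\end{equation}
is bijective. Let $\mu_X\colon X\to X\otimes A$ correspond to $M_{X,-}$. The mates of the $\mu_X$ assemble to a morphism $\int^XX^*\otimes X\to A$, which is the one induced by Lyubashenko's Hopf pairing. By \cite[Theorem 1.1]{Sh2}, triviality of the M\"uger center implies that it is an isomorphism. In particular, for $\lambda\colon A\to\one$,
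\begin{equation}\label{nondeg}
(\id_X\otimes\lambda)\mu_X=0\ \text{ for all }X\quad\Longrightarrow\quad\lambda=0.
\end{equation}

\subsection{Partial traces}

Let $\psi\in\Tr$, let $P,Q$ be projective, and let $\xi\in\Nat(P,Q)$. By non-degeneracy of $t$, there is a unique morphism $\br{\xi}_\psi\colon P\to Q$ such that
\[
t_P(g\br{\xi}_\psi)=(t\boxtimes\psi)\big((g\otimes\id)\xi\big)\qquad\text{for all }g\colon Q\to P.
\]

\begin{lemma}\label{partial}
This operation has the following properties.
\begin{enumerate}[(i)]
\item $\br{(g\otimes\id)\xi(f\otimes\id)}_\psi=g\br{\xi}_\psi f$ for morphisms $f,g$ in $\cP$.
\item $\br{\id_W\otimes\xi}_\psi=\id_W\otimes\br{\xi}_\psi$ for every object $W$.
\item $\br{\xi}_{\ch_W}=\ptr^r_{W^*}(\xi_{W^*})$.
\item For $\sigma\in\Tr$, the morphisms $\xi'_V=\br{\xi_{V\otimes-}}_\sigma\colon P\otimes V\to Q\otimes V$ define an element $\xi'\in\Nat(P,Q)$, and $\br{\xi}_{\sigma*\psi}=\br{\xi'}_\psi$.
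\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from cyclicity of $t$ and of $t\boxtimes\psi$. Part (iii) follows from the right partial trace property of $t$.

For (ii), tensor a decomposition \eqref{decomp} with $W$ on the left. Applying the left partial trace property of $t$ to each term of \eqref{explicit} shows that
\[
(t\boxtimes\psi)(\kappa)=(t\boxtimes\psi)(\ptr^l_W\kappa)\qquad\text{for all }\kappa\in\Nat(W\otimes P,W\otimes P).
\]
Take $\kappa=(g\otimes\id)(\id_W\otimes\xi)$ with $g\colon W\otimes Q\to W\otimes P$. Then the right hand side equals
\[
t_P\big(\ptr^l_W(g)\br{\xi}_\psi\big)=t_{W\otimes P}\big(g(\id_W\otimes\br{\xi}_\psi)\big),
\]
which proves (ii).

In (iv), naturality of $\xi'$ follows from (i). Again by (i), it suffices to show that $(t\boxtimes(\sigma*\psi))(\xi)=(t\boxtimes\psi)(\xi')$ when $P=Q$. By \eqref{assoc}, the left hand side is the value of $t\boxtimes\sigma\boxtimes\psi$ on the endomorphism which $\xi_{V^*\otimes Y^*}$ induces on the functor
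\[
(X,Y,V)\longmapsto\Hom(P\otimes V^*\otimes Y^*,X).
\]
Decompose $P\otimes V^*\cong\bigoplus_iP_i\otimes\Psi_i(V)^\vee$. The entries of $\xi_{V^*\otimes-}$ are then sums of terms $\kappa\otimes\eta^\vee$ with $\kappa\in\Nat(P_i,P_j)$. By (i), the corresponding terms of $\xi'_{V^*}$ are $\br{\kappa}_\sigma\otimes\eta^\vee$. Each diagonal term contributes $(t\boxtimes\sigma)(\kappa)\psi(\eta)=t(\br{\kappa}_\sigma)\psi(\eta)$ to both sides.
\end{proof}

\subsection{The Drinfeld map}

For $\psi\in\Tr$, set $D(\psi)_P=\br{M_{P,-}}_\psi$. This is natural in $P\in\cP$ by Lemma \ref{partial}(i), so it defines an element $D(\psi)\in Z$.

\begin{proposition}\label{drinfeld}
The map $D\colon\Tr\to Z$ is an isomorphism of algebras, and $D(\ch_W)=h_W$.
\end{proposition}

\begin{proof}
The last claim is Lemma \ref{partial}(iii), and it shows that $D$ is unital. The hexagon axioms give
\[
M_{P,V\otimes U}=(c_{V,P}\otimes\id_U)(\id_V\otimes M_{P,U})(c_{P,V}\otimes\id_U).
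\]
By parts (i) and (ii) of Lemma \ref{partial},
\[
\br{M_{P,V\otimes-}}_\sigma=c_{V,P}(\id_V\otimes D(\sigma)_P)c_{P,V}=(D(\sigma)_P\otimes\id_V)M_{P,V}.
\]
Part (iv) now yields $D(\sigma*\psi)=D(\sigma)D(\psi)$.

Since $\dim\Tr=\dim Z$, it remains to prove injectivity. Fix $\psi$, and for $Q\in\cP$ put $\lambda_Q=\br{\id_Q\otimes a}_\psi\colon Q\otimes A\to Q$. These morphisms are natural in $Q$ and satisfy $\lambda_{W\otimes Q}=\id_W\otimes\lambda_Q$. A projective presentation $Q_1\to Q_0\to\one$ thus induces a morphism $\lambda\colon A\to\one$ on cokernels. Naturality with respect to the epimorphism $Q\otimes Q_0\to Q$ shows that $\lambda_Q=\id_Q\otimes\lambda$. Hence, if $\xi\in\Nat(P,Q)$ corresponds to $f$ under \eqref{end}, then
\[
\br{\xi}_\psi=(\id_Q\otimes\lambda)f.
\]
In particular, $D(\psi)_X=(\id_X\otimes\lambda)\mu_X$ for projective $X$, and by naturality for all $X$.

Assume that $D(\psi)=0$. Then $\lambda=0$ by \eqref{nondeg}, so $\br{\xi}_\psi=0$ for all $\xi$. By the Yoneda lemma, $t\boxtimes\psi$ vanishes on all endomorphisms of the functors $\Hom(P_\alpha,-\otimes-)$. By Lemma \ref{external}, such a functor has $\Hom(P_\one,-)\boxtimes\Hom(P_\alpha,-)$ as a summand. As $t_{P_\one}\neq0$, we conclude that $\psi_{P_\alpha}=0$ for all $\alpha$.
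\end{proof}

\section{Sections and the Verlinde formula}\label{sections}

Throughout this section, $\B$ is a modular category. We first organize its blocks into sections, and then show that sections govern the fusion rules.

\subsection{Regular blocks}

The blocks $b$ of $\B$ correspond bijectively to the primitive idempotents $\varepsilon_b\in Z$, and to the algebra homomorphisms $\omega_b\colon Z\to\Bbbk$. Here $\omega_b(z)=z_\beta$ for any simple object $\beta$ in $b$. We write $l(b)$ for the number of simple objects in $b$.

\begin{definition}
The {\bf section} of an algebra homomorphism $\chi\colon K\to\Bbbk$ is the set of blocks $b$ such that $\omega_b(h_X)=\chi(\ch_X)$ for all objects $X$. A block $b$ is {\bf regular} if $\omega_b$ vanishes on the ideal $D(I)$, and {\bf singular} otherwise.
\end{definition}

Let $\Fr=D\zeta D^{-1}$, a ring endomorphism of $Z$. For each block $b$, the map $z\mapsto\omega_b(\Fr z)^p$ is a homomorphism of $\Bbbk$-algebras. It therefore belongs to a unique block $b^{[p]}$, which we call the {\bf $p$-th power} of $b$. The $n$-th iterate is denoted by $b^{[p^n]}$.

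\begin{theorem}\label{regularthm}
Let $\B$ be a modular category over $\Bbbk$.
\begin{enumerate}[(i)]
\item The section of each homomorphism $\chi\colon K\to\Bbbk$ contains exactly one regular block.
\item Two blocks $b_1,b_2$ lie in the same section if and only if $b_1^{[p^n]}=b_2^{[p^n]}$ for large $n$.
\item A block is regular if and only if it is periodic under the $p$-th power map.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{split} and Proposition \ref{drinfeld}, $Z$ is the direct sum of the subalgebra $D(K)$ and the ideal $D(I)$. Each homomorphism $D(K)\to\Bbbk$ thus has exactly one extension which vanishes on $D(I)$. This is (i).

We have $\omega_{b^{[p^n]}}(z)=\omega_b(\Fr^nz)^{p^n}$. For large $n$, Lemma \ref{zeta} shows that $\Fr^n$ has image $D(K)$. Hence $b^{[p^n]}$ and the restriction of $\omega_b$ to $D(K)$ determine each other, which gives (ii).

For large $n$, the map $\Fr^n$ also kills $D(I)$, so $b^{[p^n]}$ is regular. In particular, periodic blocks are regular. Since $\Fr$ preserves $D(I)$, the $p$-th power map preserves the finite set of regular blocks. It is injective on this set by (i) and (ii), so it permutes it.
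\end{proof}

\subsection{Block diagonalization of the fusion rules}

The next identity is the form which Lyubashenko's modular relation \cite{Ly} takes in our setting.

\begin{lemma}\label{key}
For all $\psi\in\Tr$, we have $(\theta t)*\psi=\theta D(\theta\psi)\,t$.
\end{lemma}

\begin{proof}
Let $x\in\End(P)$. By \eqref{explicit}, multiplying the first factor of $t\boxtimes\psi$ by $\theta$ amounts to composing with $\theta_{P\otimes Y^*}$. Multiplying the second factor by $\theta$ amounts to composing with $\id_P\otimes(\theta_Y)^*$. Using \eqref{ribbon}, we obtain
\begin{align*}
((\theta t)*\psi)_P(x)&=(t\boxtimes\psi)\big((x\otimes\id)\theta_{P\otimes-}\big)\\
&=(t\boxtimes\theta\psi)\big((x\theta_P\otimes\id)M_{P,-}\big)\\
&=t_P\big(x\,\theta_PD(\theta\psi)_P\big).\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{gauss}
The element $\gamma=\sum_{\alpha\in\Irr}t(\theta_{P_\alpha})\,\ch_\alpha$ is invertible in $K$.
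\end{corollary}

\begin{proof}
By Lemma \ref{key} and Proposition \ref{drinfeld}, convolution with $\theta t$ is a composite of bijections. Hence $\theta t$ is invertible in $\Tr$, and its image $\gamma=\pr(\theta t)$ is invertible in $K$.
\end{proof}

\begin{definition}
The {\bf $S$-matrix} of $\B$ has entries
\[
S_{\alpha\beta}=\theta_\alpha^{-1}\theta_\beta^{-1}\,t(\theta_{P_\alpha\otimes\beta^*}),\qquad\alpha,\beta\in\Irr.
\]
We view it as the operator on $K$ given by $S(\ch_\beta)=\sum_\alpha S_{\alpha\beta}\ch_\alpha$.
\end{definition}

If $\B$ is semisimple, we may take $t$ to be the categorical trace. Then $S$ is the usual matrix of Hopf link invariants, by \eqref{ribbon}.

The commutative algebra $K$ is a product of local algebras $K_\chi$, indexed by the homomorphisms $\chi\colon K\to\Bbbk$. We denote by $N_X$ the {\bf fusion matrix} of an object $X$, that is, the matrix of multiplication by $\ch_X$ in the basis $(\ch_\beta)_{\beta\in\Irr}$.

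\begin{theorem}\label{verlinde}
Let $\B$ be a modular category over $\Bbbk$.
\begin{enumerate}[(i)]
\item The matrix $S$ is invertible.
\item For each $\chi$, it maps $K_\chi$ onto the span of the characters of the simple objects in the section of $\chi$. In particular,
\[
\dim K_\chi=\sum_bl(b),
\]
where $b$ runs over the section of $\chi$.
\item The matrices $SN_XS^{-1}$ are block diagonal with respect to the partition of $\Irr$ by sections, and
\[
\det(x-N_X)=\prod_{\beta\in\Irr}\big(x-(h_X)_\beta\big)\qquad\text{in }\Bbbk[x].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The action of $\theta$ preserves $K$. Since $((\theta t)*\ch_\beta)(\id_{P_\alpha})=t(\theta_{P_\alpha\otimes\beta^*})$, we have, for $v\in K$,
\[
S(v)=\theta^{-1}\pr\big((\theta t)*(\theta^{-1}v)\big)=\theta^{-1}\big(\gamma*(\theta^{-1}v)\big).
\]
The last expression and Corollary \ref{gauss} prove (i). Applying Lemma \ref{key} to the middle expression gives
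\begin{equation}\label{Sformula}
S(v)=\theta^{-1}\pr\big(\theta D(v)\,t\big).
\end{equation}

An idempotent $\varepsilon\in Z$ preserves $K$. It also preserves $I$, because $(\varepsilon\psi)(\id_P)$ is the value of $\psi$ on the identity of the summand $\varepsilon P$. Hence $\varepsilon$ commutes with $\pr$. Let $e_\chi$ be the identity element of $K_\chi$, and put $\varepsilon=D(e_\chi)$. By \eqref{Sformula} and Proposition \ref{drinfeld},
\[
S(e_\chi*v)=\theta^{-1}\pr\big(\varepsilon\,\theta D(v)\,t\big)=\varepsilon S(v).
\]
Thus $S(K_\chi)=\varepsilon K$. Now $\omega_b(\varepsilon)$ equals $1$ if $b$ lies in the section of $\chi$, and $0$ otherwise. This proves (ii).

Finally, $N_X$ preserves each $K_\chi$, and its only eigenvalue there is $\chi(\ch_X)$. This scalar equals $(h_X)_\beta$ for every simple $\beta$ in the section of $\chi$, so (iii) follows from (ii).
\end{proof}

Since each $K_\chi$ is an indecomposable $K$-module, the fusion matrices admit no finer simultaneous block decomposition.

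\section{A Lagrange theorem}\label{lagrange}

It remains to understand when a section can contain more than one block. We return to an arbitrary finite tensor category $\C$, and use cyclic symmetry to constrain the idempotents in $I$. The counting argument is modeled on McKay's proof of Cauchy's theorem \cite{McK}. The use of cyclic powers of projective bimodules follows Kaledin's construction of the non-commutative Cartier map \cite{Ka}.

\subsection{Twisted traces}

For an object $W$, a {\bf $W$-twisted trace} is a family of linear forms $\sigma_P\colon\Hom(P,W\otimes P)\to\Bbbk$, for $P\in\cP$, such that
\begin{equation}\label{twcyc}
\sigma_P((\id_W\otimes g)f)=\sigma_Q(fg)\qquad\text{for }f\colon P\to W\otimes Q,\ g\colon Q\to P.
\end{equation}
These form a finite-dimensional space $\Tr_W$, and $\Tr_\one=\Tr$.

Let $\sigma\in\Tr_W$ and $\varphi\in\Tr$. Formula \eqref{explicit} defines $(\sigma\boxtimes\varphi)(\xi)$ for any natural transformation $\xi\colon P\otimes Y^*\to W\otimes P\otimes Y^*$. Comparing terms, one sees that it satisfies the analogue of \eqref{twcyc} for natural transformations between functors of the form \eqref{decomp}. In particular, it is independent of the decomposition, and
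\[
(\sigma*\varphi)_P(f)=(\sigma\boxtimes\varphi)(f\otimes\id)
\]
is again a $W$-twisted trace.

This makes $\Tr_W$ a right $\Tr$-module. Indeed, both $((\sigma*\varphi)*\varphi')(f)$ and $(\sigma*(\varphi*\varphi'))(f)$ are obtained by writing $P\otimes V^*\otimes Y^*$ as a sum of functors $P'\otimes\Psi(Y)^\vee\otimes\Psi'(V)^\vee$, and applying $\sigma$, $\varphi$, $\varphi'$ to the diagonal terms of $f\otimes\id$. By cyclicity, the result does not depend on how the sum is chosen.

\begin{lemma}\label{rank}
Let $\varphi\in\Tr$ be a non-zero idempotent, and set $n_\varphi(W)=\dim(\Tr_W*\varphi)$. Then $n_\varphi$ is additive on direct sums, and $n_\varphi(P_\one)>0$.
\end{lemma}

\begin{proof}
Additivity holds because $\Tr_{W\oplus W'}=\Tr_W\oplus\Tr_{W'}$ as modules. The epimorphism $\pi\colon P_\one\to\one$ induces a module homomorphism $\Tr\to\Tr_{P_\one}$, which sends $\sigma$ to $f\mapsto\sigma((\pi\otimes\id)f)$. It is injective, as every endomorphism of a projective object lifts along $\pi\otimes\id$. The image of $\varphi$ is therefore a non-zero element of $\Tr_{P_\one}*\varphi$.
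\end{proof}

Now let $W=U^{\otimes m}$. We define the {\bf rotation} $\rho$ of $\Tr_W$ by
\[
(\rho\sigma)_P(f)=\sigma_{U\otimes P}(\id_U\otimes f).
\]
Applying \eqref{twcyc} to the pair $\id_{W\otimes P}$ and $f$ gives $\sigma_{W\otimes P}(\id_W\otimes f)=\sigma_P(f)$, so $\rho^m=1$. Tensoring a decomposition of $P\otimes Y^*$ with $U$ gives a decomposition of $U\otimes P\otimes Y^*$. Hence $\rho$ commutes with the action of $\Tr$.

\subsection{Contractible $p$-complexes}

A {\bf $p$-complex} is a vector space with an operator $\partial$ such that $\partial^p=0$. It is {\bf contractible} if $\ker\partial=\operatorname{im}\partial^{p-1}$, or equivalently, if all Jordan blocks of $\partial$ have size $p$. An operator $\tau$ with $\tau^p=1$ gives a $p$-complex with $\partial=\tau-1$, and then $\partial^{p-1}=1+\tau+\dots+\tau^{p-1}$.

In this subsection, $V$ is a projective object, $W=V^{\otimes p}$, and $\tau$ is the rotation of $\Tr_W$ by one factor $V$. For morphisms $f_j\colon X_{j-1}\to V\otimes X_j$ with $X_j\in\cP$ and $X_p=X_0$, we write
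\[
[f_1,\dots,f_p]=(\id_{V^{\otimes(p-1)}}\otimes f_p)\cdots(\id_V\otimes f_2)f_1\colon X_0\longrightarrow W\otimes X_0.
\]
Applying \eqref{twcyc} with $g=f_p$ shows that
\begin{equation}\label{shift}
(\tau\sigma)[f_1,\dots,f_p]=\sigma[f_p,f_1,\dots,f_{p-1}].
\end{equation}

\begin{lemma}\label{norm}
Let $\sigma\in\Tr_W$ be fixed by $\tau$. If $\sigma[f,\dots,f]=0$ for all $P\in\cP$ and all $f\colon P\to V\otimes P$, then $\sigma\in\operatorname{im}\partial^{p-1}$.
\end{lemma}

\begin{proof}
Write $V\otimes X\cong\bigoplus_iP_i\otimes\Hom(Q_i,X)$ as in \eqref{decomp2}. Iterating this, we get
\[
W\otimes X\cong\bigoplus_{i_1,\dots,i_p}P_{i_1}\otimes\Hom(Q_{i_1},P_{i_2})\otimes\dots\otimes\Hom(Q_{i_{p-1}},P_{i_p})\otimes\Hom(Q_{i_p},X).
\]
By definition, $\Tr_W$ is dual to the coend $\int^{X\in\cP}\Hom(X,W\otimes X)$. By the Yoneda lemma, this coend is
\[
\bigoplus_{i_1,\dots,i_p}\Hom(Q_{i_1},P_{i_2})\otimes\dots\otimes\Hom(Q_{i_p},P_{i_1}).
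\]

Consider the quiver whose arrows from $i$ to $j$ form a basis of $\Hom(Q_i,P_j)$. Such an arrow $x$ defines a morphism $f_x\colon P_i\to V\otimes P_j$, namely the inclusion of $P_i\otimes x$. For a closed path $(x_1,\dots,x_p)$, the class of $[f_{x_1},\dots,f_{x_p}]$ in the coend is $x_1\otimes\dots\otimes x_p$. Thus $\Tr_W$ is the space of functions on closed paths of length $p$, and by \eqref{shift}, $\tau$ acts by rotating paths.

The function $\sigma$ is constant on orbits. By assumption, it vanishes on the fixed paths $(x,\dots,x)$. All other orbits have size $p$. Hence $\sigma=(1+\tau+\dots+\tau^{p-1})\sigma'$, where $\sigma'$ agrees with $\sigma$ on one path in each orbit and vanishes elsewhere.
\end{proof}

\begin{proposition}\label{contractible}
Let $\varphi\in\Tr$ be an idempotent with $\zeta\varphi=0$. Then the $p$-complex $\Tr_W*\varphi$ is contractible.
\end{proposition}

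\begin{proof}
Let $\sigma\in\Tr_W*\varphi$ be fixed by $\tau$, and let $f\colon P\to V\otimes P$. Choose a decomposition of $P\otimes Y^*$, and write $f\otimes\id=\sum_xf_x\otimes\eta_x^\vee$, where each term lies in a single matrix entry. We regard the indices $x$ as arrows between the summands. Since $\sigma=\sigma*\varphi$, we have
\[
\sigma[f,\dots,f]=\sum_{(x_1,\dots,x_p)}\sigma[f_{x_1},\dots,f_{x_p}]\;\varphi(\eta_{x_1}\cdots\eta_{x_p}),
\]
where the sum is over closed paths.

Each summand is unchanged when the path is rotated, by \eqref{shift} and cyclicity of $\varphi$. Orbits of size $p$ therefore contribute zero. A fixed path $(x,\dots,x)$ contributes a multiple of $\varphi(\eta_x^p)=((\zeta\varphi)(\eta_x))^p=0$. Hence $\sigma[f,\dots,f]=0$.

Lemma \ref{norm} now gives $\sigma=\partial^{p-1}\sigma'$ for some $\sigma'\in\Tr_W$. As $\partial$ commutes with the action of $\Tr$, we conclude that $\sigma=\partial^{p-1}(\sigma'*\varphi)$.
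\end{proof}

\begin{corollary}\label{divisible}
If $\varphi\in\Tr$ is an idempotent with $\zeta\varphi=0$, then $p^n$ divides $n_\varphi(U^{\otimes p^n})$ for every projective object $U$ and all $n\geq1$.
\end{corollary}

\begin{proof}
Take $V=U^{\otimes p^{n-1}}$. The rotation $\rho$ by one factor $U$ acts on $\Tr_W*\varphi$. It satisfies $(\rho-1)^{p^n}=0$ and $(\rho-1)^{p^{n-1}}=\partial$. On a Jordan block of $\rho$ of size $s\leq p^n$, the kernel of $\partial$ has dimension $\min(s,p^{n-1})$. By Proposition \ref{contractible}, this dimension equals $s/p$. Hence all Jordan blocks of $\rho$ have size $p^n$.
\end{proof}

\subsection{Divisibility of the dimension}

The Frobenius--Perron dimensions of objects are positive algebraic integers. Let $K_0$ be the split Grothendieck group of $\cP$, a ring which need not have a unit. The regular element $R=\sum_\alpha\FPdim(\alpha)[P_\alpha]$ satisfies
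\begin{equation}\label{regular}
xR=Rx=\FPdim(x)R\qquad\text{for all }x\in K_0,
\end{equation}
and $\FPdim(\C)=\FPdim(R)$, see \cite[Section 6.1]{EGNO}.

\begin{theorem}\label{lagrangethm}
Let $\C$ be a finite tensor category over $\Bbbk$. If $I$ contains a non-zero idempotent, then $p$ divides a power of the algebraic integer $\FPdim(\C)$.
\end{theorem}

\begin{proof}
By Lemma \ref{zeta}, the map $\zeta$ preserves idempotents and is nilpotent on $I$. The last non-zero iterate of the given idempotent is therefore a non-zero idempotent $\varphi$ with $\zeta\varphi=0$. By Lemma \ref{rank}, $n_\varphi$ extends to a linear form on $K_0$, and
\begin{equation}\label{positive}
n_\varphi(R)=\sum_\alpha\FPdim(\alpha)\,n_\varphi(P_\alpha)>0.
\end{equation}

Suppose that no power of $\FPdim(\C)$ is divisible by $p$. We can then embed the number field generated by the $\FPdim(\alpha)$ into a finite Galois extension of $\mathbb{Q}_p$, in such a way that $\FPdim(\C)$ becomes a unit in its ring of integers $\cO$. Put $\Lambda=K_0\otimes\ZZ_p$. By \eqref{regular}, the element $e=R/\FPdim(\C)$ is a central idempotent of $\Lambda\otimes\cO$, and $(\Lambda\otimes\cO)e=\cO e$.

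The Galois conjugates of $e$ have the same properties, so the distinct ones are orthogonal. Their sum is a central idempotent $e'\in\Lambda$, and $\Lambda e'\otimes\cO$ is a product of copies of $\cO$. It follows that $\Lambda e'$ lies in the center of $\Lambda$, and that $\Lambda e'/p\Lambda e'$ is a product of finite fields. By Hensel's and Nakayama's lemmas, there is a power $q>1$ of $p$ such that $\Lambda e'$ is spanned over $\ZZ_p$ by elements $x$ with $x^q=x$.

Given such an $x$, choose a projective object $U$ with $[U]\equiv x$ modulo $p\Lambda$. Since $x$ is central, the binomial theorem gives
\[
[U]^{q^j}\equiv x^{q^j}=x\pmod{p^j\Lambda}\qquad\text{for all }j\geq1.
\]
By Corollary \ref{divisible}, $n_\varphi(x)$ is divisible by $p^j$ for all $j$, so it is zero. Thus $n_\varphi$ vanishes on $\Lambda e'\otimes\cO$. This module contains $R$, which contradicts \eqref{positive}.
\end{proof}

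\begin{corollary}\label{coprime}
Let $\B$ be a modular category over $\Bbbk$ such that no power of $\FPdim(\B)$ is divisible by $p$. Then the following hold.
\begin{enumerate}[(i)]
\item Two simple objects $\alpha,\beta$ lie in the same block if and only if $(h_X)_\alpha=(h_X)_\beta$ for all objects $X$.
\item Every block idempotent is a linear combination of open Hopf links.
\item The local factors of $K$ are in bijection with the blocks, and the factor belonging to $b$ has dimension $l(b)$. The matrix $S$ block diagonalizes the fusion rules along the linkage classes.
\end{enumerate}
In particular, this applies to the modules over any factorizable ribbon Hopf algebra of dimension prime to $p$.
\end{corollary}

\begin{proof}
If $b$ is singular, then $\varepsilon_bD(I)$ contains a unit of the local algebra $\varepsilon_bZ$, so $\varepsilon_b\in D(I)$. This is excluded by Theorem \ref{lagrangethm}. By Theorem \ref{regularthm}(i), each section thus consists of a single block. This proves (i), and it shows that the $D(e_\chi)$ are the block idempotents, which proves (ii). Part (iii) is now Theorem \ref{verlinde}.
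\end{proof}

\section{Application to Drinfeld doubles}\label{doubles}

We finish by spelling out Theorem \ref{verlinde} for the Drinfeld double of a finite group $G$. This explains our terminology and recovers \eqref{brauer}.

Let $\B$ be the category of $G$-graded $\Bbbk G$-modules $V=\bigoplus_xV_x$ with $gV_x=V_{gxg^{-1}}$. It is modular, with braiding $v\otimes w\mapsto xw\otimes v$ and twist $v\mapsto xv$ for $v\in V_x$. As an abelian category, it is the direct sum of the module categories of the centralizers $C_G(x)$, with $x$ running over the conjugacy classes. Its blocks are therefore the pairs $(x,b)$, where $b$ is a block of $\Bbbk C_G(x)$.

For $v\in V_x$ and $w\in W_y$, the monodromy sends $v\otimes w$ to $(xyx^{-1})v\otimes xw$. Taking the partial trace, we see that $h_{W^*}$ acts on $V_x$ by
\[
z_x(W)=\sum_{y\in C_G(x)}\tr(x|W_y)\,y\ \in Z(\Bbbk C_G(x)).
\]
In particular, each $z_x$ is an algebra homomorphism on $K$. The trace functions of the simple $\Bbbk C_G(y)$-modules form a basis of the class functions on the $p$-regular elements of $C_G(y)$. Hence $K$ is the space of $G$-invariant functions on commuting pairs $(y,s)$ with $s$ $p$-regular, and we obtain an isomorphism
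\[
(z_s)_s\colon K\longrightarrow\prod_sZ(\Bbbk C_G(s)),
\]
where $s$ runs over the $p$-regular classes. Compare \cite{Wi} for the representation ring of the double.

If $x$ has $p'$-part $s$, then $\tr(x|W_y)=\tr(s|W_y)$ for $y\in C_G(x)$. Thus $z_x(W)$ is obtained from $z_s(W)$ by deleting the terms outside $C_G(x)$. This is the Brauer homomorphism for the $p$-part of $x$.

Now let $B$ be a block of $\Bbbk G$. Let $e\in K$ be the idempotent for which $z_1(e)$ is the block idempotent of $B$ and $z_s(e)=0$ for all $p$-regular $s\neq1$. Let $e^*$ be its image under the automorphism of $K$ induced by duality. The local factor $e^*K$ has dimension $\dim Z(B)=k(B)$. By the previous paragraph, $D(e^*)$ acts as the identity on the block $(x,b)$ exactly when $x$ is a $p$-element and $b$ corresponds to $B$ under the Brauer homomorphism. The section attached to $e^*$ is therefore the set of Brauer's subsections of $B$, and Theorem \ref{verlinde}(ii) becomes
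\[
k(B)=\sum_{(u,b)}l(b).
\]

Here $\FPdim(\B)=|G|^2$. If $p$ divides $|G|$, then any block $(u,b)$ with $u$ a non-trivial $p$-element shares its section with a block $(1,B)$. So the hypothesis of Corollary \ref{coprime} cannot be omitted, and for doubles of finite groups it is also necessary. It is not necessary in general.

\begin{example}
Let $H=\Bbbk[\partial]/(\partial^p)$ with $\partial$ primitive. Its Drinfeld double is a factorizable ribbon Hopf algebra of dimension $p^2$ which is local. It has a single block, which is regular by Theorem \ref{regularthm}(i). Thus $I$ contains no non-zero idempotent, and the converse of Theorem \ref{lagrangethm} fails.
\end{example}

\end{document}
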